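\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\onabla}{\overline{\nabla}}
\newcommand{\hnabla}{\hat{\nabla}}
\newcommand{\R}{\mathbf R}
\newcommand{\Y}{\mathcal Y}
\newcommand{\tM}{\widetilde M}
\newcommand{\dist}{\mathsf d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}

\begin{document}
\title{Bochner's technique and the fundamental group of a statistical manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 53B05, 53C21, 58E20, 20F65}
\keywords{statistical structure, Bochner's technique, harmonic map, Hadamard space, property (T)}

\begin{abstract}
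Opozda proved that a compact equiaffine statistical manifold has $b_1=0$ if the Ricci tensor of its connection is non-negative, and positive at some point. We show that under the same assumptions every isometric action of the fundamental group on a complete CAT(0) space has a fixed point. In particular, the group has property (T) and no infinite linear quotient. If the Ricci tensor is only non-negative, every equivariant harmonic map into such a space is an affine submersion onto a flat, and the fixed point property holds exactly when all finite coverings have $b_1=0$. We also obtain vanishing theorems in higher degrees for structures which are not trace-free, and we disprove Opozda's Obata-type conjecture.
\end{abstract}
\maketitle

\section{Introduction}
Bochner's technique turns a sign of curvature into a restriction on harmonic objects. Opozda \cite{O} developed it for differential forms on statistical manifolds. We develop it for harmonic maps into singular spaces, which gives access to the fundamental group.

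Let $M$ be a compact $n$-manifold with an equiaffine statistical structure $(g,\nabla,\nu)$, and assume that the Ricci tensor $Ric$ of $\nabla$ is non-negative. The Bochner theorem of \cite{O} says that $\nabla$-harmonic $1$-forms are parallel for the conjugate connection $\onabla$, that $b_1(M)\le n$, and that $b_1(M)=0$ if $Ric>0$ at some point. This is a statement about actions of $\Gamma=\pi_1(M)$ on the line by translations. With no additional hypothesis, we replace the line by an arbitrary Hadamard space, that is, a complete CAT(0) space, possibly infinite-dimensional and not locally compact. Our main results are the following (Theorems \ref{flat} and \ref{main}).

\smallskip\noindent
i) \emph{Every equivariant harmonic map from the universal covering of $M$ to a Hadamard space is a $\onabla$-affine submersion onto a flat of dimension at most $n$.}

\noindent
ii) \emph{If $Ric>0$ at some point, or if $\chi(M)\neq0$, then every isometric action of $\Gamma$ on a Hadamard space has a fixed point. Moreover $\Gamma$ has Kazhdan's property (T), and all its linear representations over fields have finite image.}

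\noindent
iii) \emph{In general, each of the three conclusions of} ii) \emph{holds if and only if $b_1=0$ for every finite covering of $M$.}
\smallskip

Finiteness of $\Gamma$ has been obtained for special statistical structures by Riemannian comparison arguments. See \cite{WY} for connections projectively equivalent to a Levi-Civita connection, and \cite{O2} for trace-free structures with $R=\overline R$. For the connections of Li and Xia \cite{LX}, Fujitani \cite{Fu} derived a Bochner theorem from \cite{O}. In general, comparison arguments fail: $Ric\ge g$ does not force a complete metric $g$ to have finite diameter (Example \ref{noncompact}).

For Riemannian domains, a Bochner inequality for harmonic maps into Hadamard spaces is due to Freidin \cite{F}, who also showed that these maps are totally geodesic when the domain is compact and flat. Versions with a scalar Hessian-type term are given in \cite{ZZZ,MS}. In our setting $Ric$ contains the divergence of the difference tensor, and this has to be balanced against the full Hessian of the map, which is not available for singular targets. The main new step is an inequality which retains this information (Theorem \ref{ineq}). As in \cite{KS1,ZZZ}, we study the distance between the images of two nearby points.

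The statement one would like best in ii) is that $\Gamma$ is finite. We prove this for $n\le3$, and for linear or amenable $\Gamma$, but not in general. By ii), a counterexample would give an infinite finitely presented group with a fixed point in every Hadamard space. We know of no such group; see \cite{H} for recent work on fixed points in these spaces.

Section 2 contains an integral formula. Section 3 contains examples, among them counterexamples in all dimensions $n\ge 2$ to the Obata-type conjecture of \cite{O}. Harmonic maps are constructed in Section 4 and the Bochner inequality is proved in Section 5. The main theorems are proved in Sections 6 and 7. In Section 8 we improve the Meyer--Gallot theorem of \cite{O}.

\section{Statistical structures and an integral formula}
Manifolds are connected, oriented, without boundary, and of dimension $n\ge2$. A statistical structure is a Riemannian metric $g$ together with a connection $\nabla=\hnabla+K$, where $\hnabla$ is the Levi-Civita connection and $g(K_XY,Z)$ is totally symmetric. The conjugate connection is $\onabla=\hnabla-K$. Put $\tau(X)=\tr K_X$. The structure is equiaffine if $\nabla\nu=0$ for a volume form $\nu$. This means that $\tau$ is exact, and it implies that $Ric$ is symmetric. The structure is trace-free if $\tau=0$.

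Throughout, $e_1,\dots,e_n$ is a $g$-orthonormal basis. We recall from \cite{O} that
\begin{gather}
R(X,Y)=\hat R(X,Y)+(\hnabla_XK)_Y-(\hnabla_YK)_X+[K_X,K_Y],\label{R}\\
Ric(X,Y)=(\widehat{Ric}+\dv^{\hnabla} K-\hnabla\tau)(X,Y)+\tau(K_XY)-g(K_X,K_Y),\label{Ric}
\end{gather}
and that $g(R(X,Y)Z,W)=-g(\overline R(X,Y)W,Z)$. The last identity gives
\begin{equation}\label{sharp}
\sum_i\overline R(V,e_i)e_i=Ric^\sharp V,\qquad\text{where } g(Ric^\sharp V,W)=Ric(V,W).
\end{equation}

Except in Section 3, $M$ is compact and $(g,\nabla,\nu)$ is equiaffine. For a function $f$ put
$$Lf=\dv^\nu\grad f=\tr_g\onabla df=-\Delta^\nabla f.$$
The Bochner--Lichnerowicz formula of \cite{O} is
\begin{equation}\label{BL}
\int_M\big((Lf)^2-|\onabla df|^2\big)\nu=\int_MRic(\grad f,\grad f)\,\nu .
\end{equation}

We shall need it for every torsion-free connection $\nabla^B=\onabla+B$, where $B$ is a smooth symmetric $(1,2)$-tensor field. Set
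$$b^{ijk}=g^{ia}g^{jc}B^k_{ac},\qquad C_B^{ijk}=b^{ijk}+b^{ikj}-b^{jki}.$$
Since $C_B^{ijk}+C_B^{jik}=2b^{ijk}$, the map $B\mapsto C_B$ is a bijection onto the tensor fields which are symmetric in the last two indices. For a bounded measurable symmetric $(0,2)$-tensor field $h$ define
\begin{equation}\label{Q}
Q_B(h)=\int_M\Big(g(Ric,h)+C_B^{ijk}\,\onabla_ih_{jk}-\sum_{i,j}h\big(B(e_i,e_j),B(e_i,e_j)\big)\Big)\nu .
\end{equation}
The middle term is understood in the sense of distributions. Integrating it by parts, we see that $Q_B(h)=\int_Mg(T_B,h)\nu$ for a smooth symmetric tensor field $T_B$.

\begin{lemma}\label{QB}
For $f\in\mathcal C^\infty(M)$ we have
$$Q_B(df\otimes df)=\int_M\big((Lf)^2-|\nabla^Bdf|^2\big)\nu.$$
\end{lemma}
\begin{proof}
We have $\nabla^Bdf=\onabla df-df\circ B$. For $h=df\otimes df$, the symmetry of $\onabla df$ gives $C_B^{ijk}\onabla_ih_{jk}=2g(\onabla df,df\circ B)$. Expand $|\nabla^Bdf|^2$ and use \eqref{BL}.
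\end{proof}

\section{Examples}
\begin{example}\label{whitney}
For a vector field $Z$ put
$$K_XY=g(X,Y)Z+g(X,Z)Y+g(Y,Z)X.$$
Then $\tau=(n+2)Z^\flat$. The curvature operator of $[K_X,K_Y]$ has the eigenvalue $2|Z|^2$ on $Z\wedge Z^\perp$ and the eigenvalue $|Z|^2$ on $\Lambda^2Z^\perp$.

If $Z\ne0$ is parallel on a flat torus, then $Ric>0$ and $d\tau=0$. Hence the existence of a global parallel volume form cannot be omitted from our theorems.

Next let $M$ be any compact manifold, $f$ a Morse function, and $g$ a metric of constant positive curvature near the critical points of $f$. Take $Z=t\grad f$. The structure is equiaffine. For large $t$, the curvature operator of $\frac12(R+\overline R)=\hat R+[K,K]$ is positive. So, for equiaffine structures, positivity of this operator does not restrict the topology at all.
\end{example}

\begin{example}\label{noncompact}
Consider $H^{d+1}\times S^m$ with the metric $g=dr^2+e^{2r}|dx|^2+g_{S^m}$. Let $N=\partial_r$, and let $T$, $S$ denote unit vectors tangent to the horospheres and to $S^m$. Define $K$ by
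$$K_NN=aN,\quad K_NT=bT,\quad K_NS=cS,$$
with $g(K_XY,Z)=0$ whenever $X,Y,Z\perp N$. The structure is trace-free if $a+db+mc=0$. In this case \eqref{Ric} shows that $Ric$ is diagonal, with
\begin{align*}
Ric(N,N)&=-d+d(a-2b)-a^2-db^2-mc^2,\\
Ric(T,T)&=-d+(d+2)b-2b^2,\\
Ric(S,S)&=m-1+dc-2c^2 .
\end{align*}
For $d=40$, $m=500$, $a=20$, $b=2$, $c=-1/5$ we obtain $Ric\ge20g$. The structure is homogeneous and trace-free, $g$ is complete, and the manifold is not compact.
\end{example}

\begin{example}\label{obata}
The following is conjectured in \cite{O}. If $M$ is compact, $\onabla$ is complete, and
\begin{equation}\label{Ob}
\onabla df+fg=0
\end{equation}
has a non-constant solution, then $(g,\nabla)$ is induced on a centroaffine ovaloid. We show that this is false, even if one also assumes equality in the Lichnerowicz estimate of \cite{O}.

Fix $0<c<1/3$ and put $\sigma^2=1+c\sin^2t$. On $S^n$ take the metric of a prolate spheroid,
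$$g_0=dr^2+\psi^2g_{S^{n-1}},\qquad dr=\sigma\,dt,\quad\psi=\sin t,\quad 0\le t\le\pi .$$
Let $\onabla$ be its Levi-Civita connection, which is complete, and let primes denote $d/dr$. The radial sectional curvature is $k=-\psi''/\psi=(1+c)\sigma^{-4}$, and the tangential one is $\sigma^2k$. Put
$$\lambda=k+\frac{k'\psi}{\psi'}=\frac{k(1-3c\sin^2t)}{\sigma^2},\qquad g=\lambda\,dr^2+k\psi^2g_{S^{n-1}} .$$
Then $0<\lambda\le k$, and $g=k\,(g_0-4c\,(d\cos t)^2)$ is a smooth Riemannian metric.

The tensor $\onabla g$ is symmetric, since this amounts to $k'=(\lambda-k)\psi'/\psi$. Let $\nabla$ be the conjugate of $\onabla$ relative to $g$. The form $\tau$ is exact because $\onabla$ preserves a volume form, so $(g,\nabla)$ is equiaffine. As $\psi'''=-\lambda\psi'$, the smooth function $f=\psi'=\sigma^{-1}\cos t$ satisfies \eqref{Ob}.

By \eqref{sharp}, $Ric^\sharp$ has the radial eigenvalue $n-1$ and the tangential eigenvalue $k/\lambda+(n-2)\sigma^2\ge n-1$. Thus $Ric\ge(n-1)g$ and $\Delta^\nabla f=nf$, which is the equality case of the Lichnerowicz estimate. However, $\onabla$ is not projectively flat, by Beltrami's theorem. Hence $(g,\nabla)$ is not induced on any equiaffine hypersurface \cite{NS}.
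\end{example}

\section{Harmonic maps into Hadamard spaces}
Let $(\Y,\dist)$ be a Hadamard space. Any four of its points satisfy Reshetnyak's inequality (see \cite[\S2.1]{KS1})
\begin{equation}\label{Resh}
\big|\dist^2(p,q)+\dist^2(p',q')-\dist^2(p,q')-\dist^2(p',q)\big|\le2\,\dist(p,p')\,\dist(q,q').
\end{equation}
In particular, in every quadrilateral the sum of the squared diagonals is at most the sum of the squared sides.

Let $u$ be a locally Lipschitz map from a manifold to $\Y$. By Kirchheim's theorem \cite{K}, at almost every point $x$ of a chart there is a seminorm such that
\begin{equation}\label{md}
\dist(u(y),u(z))=\|y-z\|_x+o(|y-x|+|z-x|).
\end{equation}
The quadrilateral inequality gives $\|v+w\|_x^2+\|v-w\|_x^2\le2\|v\|_x^2+2\|w\|_x^2$. Applying this also to the pair $v+w$, $v-w$, we get equality. So $\|v\|^2_x=h_x(v,v)$ for a locally bounded non-negative symmetric tensor field $h$, the \emph{pull-back tensor} of $u$.

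Let $\tM$ be the universal covering of $M$. We call a locally Lipschitz map $u:\tM\to\Y$ \emph{harmonic} if
\begin{equation}\label{harm}
L\,\dist^2(u(\cdot),q)\ge2\tr_gh\qquad\text{for every }q\in\Y,
\end{equation}
in the sense of distributions. For $\Y=\R$ this means $Lu=0$.

Let $\Gamma=\pi_1(M)$ act on $\Y$; all actions are by isometries. Let $E$ be the Korevaar--Schoen energy of equivariant maps, taken with respect to $g$ and $\nu$. For Lipschitz maps $E(u)=\int_M\tr_gh\,\nu$. We use the following facts.

\smallskip\noindent
(a) Equivariant maps of finite energy exist \cite[\S2.6]{KS1}.

\noindent
(b) The Dirichlet problem on a ball has a unique energy minimizing solution. On a smaller ball it is Lipschitz, with a constant depending only on the two balls and on a bound for its energy \cite[Theorems 2.2 and 2.4.6]{KS1}. It satisfies \eqref{harm} (\cite{GS}; for general $\Y$ see \cite[\S3]{F}).

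\noindent
(c) If $w$ is the pointwise midpoint of $u$ and $v$, then by \cite[\S2.2]{KS1}
$$\int_M|\grad\dist(u,v)|^2\nu\le2E(u)+2E(v)-4E(w).$$

These facts are stated in the references for the Riemannian volume form $\nu_g$. If $\nu=\varphi\nu_g$, apply them to $S^1$-invariant maps on $(M\times S^1,g+\varphi^2d\theta^2)$. Dirichlet solutions with invariant data are invariant, by uniqueness.

The next lemma uses the limit methods of Korevaar--Schoen \cite{KS2} and Gromov \cite{G}. We include a proof in order to have exactly the statement needed. Ultralimits of Hadamard spaces are Hadamard spaces \cite{BH}.

\begin{lemma}\label{exist}
Let $\Gamma$ act on a Hadamard space $\Y$.

{\rm 1)} If there is no fixed point, then $\Gamma$ acts without a fixed point on a Hadamard space $\Y'$ which admits an equivariant harmonic map $\tM\to\Y'$.

{\rm 2)} If $\Y$ is proper and $\Gamma$ fixes no point at infinity, then there is an equivariant harmonic map $\tM\to\Y$.
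\end{lemma}
\begin{proof}
Fix a finite generating set of $\Gamma$. Let $\delta(p)$ be the largest displacement of $p$ by a generator.

In case 1) we may assume that $\inf\delta>0$. Indeed, for each $j$ there is a point $p_j$ such that $\delta\ge\delta(p_j)/2$ on the ball of radius $j\delta(p_j)$ about $p_j$. Otherwise, by repeatedly halving $\delta$, we would get a Cauchy sequence converging to a fixed point. On an ultralimit of the pointed spaces $(\Y,\dist/\delta(p_j),p_j)$ we have $\delta\ge1/2$.

Now, in either case, take a minimizing sequence $u_j$ of equivariant maps. Choose finitely many small balls $B_\alpha\subset M$ and open balls $B'_\alpha\Subset B_\alpha$ which cover $M$. Let $u_j^\alpha$ be obtained from $u_j$ by solving the Dirichlet problem on each lift of $B_\alpha$. By (c),
$$\int_M|\grad\dist(u_j,u_j^\alpha)|^2\nu\le4\big(E(u_j)-\inf E\big)\to0 .$$
The function $\dist(u_j,u^\alpha_j)$ vanishes outside $B_\alpha$, so it tends to $0$ in $L^2(M)$. By (b), the maps $u_j^\alpha$ are uniformly Lipschitz on the lifts of $B_\alpha'$. Hence $\dist(u_j^\alpha,u_j^\beta)\to0$ pointwise over $B'_\alpha\cap B'_\beta$.

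Fix $x_0$ over $B_1'$ and put $o_j=u_j^1(x_0)$. Using chains of balls, we see that $\dist(u_j^\alpha(x),o_j)$ is bounded in $j$ for every $x$ over $B'_\alpha$. In particular $\delta(o_j)$ is bounded. Thus $\Gamma$ acts on the ultralimit $\Y'$ of $(\Y,o_j)$, and the limits of the $u_j^\alpha$ fit together to an equivariant locally Lipschitz map $u:\tM\to\Y'$.

On a lift of $B'_\alpha$, let $h_\infty$ be the weak$^*$ ultralimit of the pull-back tensors $h_j$ of $u_j^\alpha$. For $q=(q_j)\in\Y'$, passing to the limit in \eqref{harm} gives $L\dist^2(u,q)\ge2\tr_gh_\infty$. In a chart, for a vector $v$ and a test function $\eta\ge0$, we have
$$\int\eta(x)\,\dist^2\big(u_j^\alpha(x),u_j^\alpha(x+tv)\big)dx\le t\int_0^t\!\!\int\eta(x)\,(h_j)_{x+sv}(v,v)\,dx\,ds .$$
Take the ultralimit, divide by $t^2$ and let $t\to0$. This yields $h\le h_\infty$. Therefore $u$ is harmonic.

In case 1), $\inf_{\Y'}\delta\ge\inf_\Y\delta>0$. In case 2), the sublevel sets of the convex function $\delta$ are bounded. Otherwise one of them would contain a ray, whose endpoint would be fixed. So $(o_j)$ is bounded and $\Y'=\Y$.
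\end{proof}

\section{A Bochner inequality for harmonic maps}
No curvature assumption is made in this section. We construct an expression which is non-negative for harmonic maps and whose average depends, in the limit, only on the pull-back tensor. The limit can then be identified by testing it on smooth functions.

Fix $B$, and let $\exp$ be the exponential map of $\nabla^B$. The formulas
$$x=\exp_m(-V),\qquad y=\exp_m(V)$$
identify a neighbourhood of the zero section of $TM$ with a neighbourhood $\mathcal U$ of the diagonal of $M\times M$. Transport an orthonormal basis $e_i$ of $T_mM$ along this geodesic by means of $\nabla^B$. We get bases $v_i$ of $T_xM$ and $w_i$ of $T_yM$, in general not orthonormal. On $\mathcal U$ define the operator
$$\mathcal L D=L_xD+L_yD+2\sum_i(d_xd_yD)(v_i,w_i).$$

Call $(D,h)$ an \emph{admissible pair} if $D$ is a Lipschitz function on $\mathcal U$ with $|D|\le C|V|^2$, $h$ is a bounded measurable symmetric tensor field on $M$, and
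$$D(m,V)=4h_m(V,V)+o(|V|^2)\quad\text{for almost every }m .$$
For such a pair define the distribution
$$N(D,h)=\mathcal LD+2\Big(\sum_ih_x(v_i,v_i)-\tr_gh_x\Big)+2\Big(\sum_ih_y(w_i,w_i)-\tr_gh_y\Big).$$
Neither $\mathcal L$ nor $N$ depends on the choice of the $e_i$.

Choose a smooth compactly supported function $\chi\ge0$ with $\int_{\R^n}\chi(|V|^2)V^iV^jdV=\frac18\delta^{ij}$. We test $N(D,h)$ against the densities
$$\mu_\eps=\eps^{-n-2}\chi(|V|^2/\eps^2)\,dV\,\nu(m).$$

\begin{lemma}\label{limit}
For every admissible pair, $\displaystyle\lim_{\eps\to0}\int N(D,h)\,\mu_\eps=-Q_B(h)$.
\end{lemma}
\begin{proof}
We first show that the limit exists and has the form $\int_Mg(T,h)\nu$, where $T$ is a continuous symmetric tensor field independent of $(D,h)$.

Use local coordinates $m^\alpha$ and the components $V^j$ in a local orthonormal frame. Write
$$\mathcal L=a^{\alpha\beta}\partial_{m^\alpha}\partial_{m^\beta}+a^\alpha\partial_{m^\alpha}+p^{\alpha j}\partial_{m^\alpha}\partial_{V^j}+p^j\partial_{V^j}+c^{jk}\partial_{V^j}\partial_{V^k}.$$
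The operator $\mathcal L$ commutes with the exchange of $x$ and $y$, which is the map $V\mapsto-V$. Hence $p^{\alpha j}$ and $p^j$ are odd in $V$, and $c^{jk}$ is even. On the diagonal, the principal symbol of $\mathcal L$ at the covector $(\xi,\eta)$ is $|\xi+\eta|^2$, which vanishes on conormal covectors. So $c^{jk}(m,0)=0$. Consequently $p^{\alpha j},p^j=O(|V|)$ and $c^{jk}=O(|V|^2)$.

After the substitution $V=\eps\zeta$, the operator $\mathcal L$ therefore becomes an operator $\mathcal L_\eps$ in $(m,\zeta)$ whose coefficients are smooth up to $\eps=0$. Let $\mathcal L_\eps^t$ be its transpose relative to $d\zeta\,\nu$. By dominated convergence,
\begin{align*}
\int(\mathcal LD)\,\mu_\eps&=\iint\eps^{-2}D(m,\eps\zeta)\,\mathcal L_\eps^t\big[\chi(|\zeta|^2)\big]d\zeta\,\nu\\
&\longrightarrow\iint4h_m(\zeta,\zeta)\,\mathcal L_0^t\big[\chi(|\zeta|^2)\big]d\zeta\,\nu .
\end{align*}
This has the required form.

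For the term containing $h_x$, use the coordinates $(x,W)$, where $W\in T_xM$ is the velocity of the geodesic at $x$. The tensor $P(x,W)=\sum v_i\otimes v_i-g_x^{-1}$ is smooth and vanishes for $W=0$. Write $dV\nu(m)=J(x,W)\,dW\nu(x)$ and put $W=\eps\zeta$. After integration in $\zeta$, the coefficient of $2h_x$ is $\eps^{-1}F(x,\eps)$, where
$$F(x,\eps)=\int_{T_xM}\eps^{-1}P(x,\eps\zeta)\,\chi\big(\eps^{-2}|V(x,\eps\zeta)|^2\big)J(x,\eps\zeta)\,d\zeta .$$
The field $F$ is smooth up to $\eps=0$. At $\eps=0$ the integrand is a linear function of $\zeta$ times $\chi(|\zeta|^2)$, so $F(x,0)=0$. Thus $\eps^{-1}F$ converges uniformly. The term containing $h_y$ is treated in the same way. This proves the existence of $T$.

To find $T$, take $f\in\mathcal C^\infty(M)$, $D=(f(y)-f(x))^2$ and $h=df\otimes df$. Then
\begin{align*}
N(D,h)&=2\big(f(y)-f(x)\big)\big(Lf(y)-Lf(x)\big)+2\sum_i\big(df(w_i)-df(v_i)\big)^2\\
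&=8\,df(V)\,d(Lf)(V)+8\sum_i\big((\nabla^Bdf)(V,e_i)\big)^2+O(|V|^3).
\end{align*}
By Lemma \ref{QB}, the limit equals
$$\int_M\big(g(df,dLf)+|\nabla^Bdf|^2\big)\nu=-Q_B(df\otimes df).$$
So $\int_Mg(T+T_B,df\otimes df)\nu=0$ for all $f$. Apply this to $f=\psi\cos\phi$, $f=\psi\sin\phi$ and $f=\psi$. We get $\int_M\psi^2g(T+T_B,d\phi\otimes d\phi)\nu=0$ for all smooth $\psi$ and $\phi$. Hence $T=-T_B$.
\end{proof}

We can now prove the Bochner inequality.

\begin{thm}\label{ineq}
Let $M$ be a compact manifold with an equiaffine statistical structure, and let $u:\tM\to\Y$ be an equivariant harmonic map into a Hadamard space. Its pull-back tensor satisfies $Q_B(h)\le0$ for every $B$. In particular,
$$\int_Mg(Ric,h)\,\nu\le0 .$$
\end{thm}
\begin{proof}
By equivariance, $h$ descends to $M$, and $D(x,y)=\dist^2(u(x),u(y))$ descends to $\mathcal U$ (use nearby lifts of $x$ and $y$). By \eqref{md}, the pair $(D,h)$ is admissible. By \eqref{harm} and Fubini's theorem,
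$$L_xD\ge2\tr_gh_x,\qquad L_yD\ge2\tr_gh_y .$$

For constant vectors $v,w$ in charts, \eqref{Resh} bounds the mixed difference quotient of $D$ in absolute value by
$$2t^{-2}\,\dist\big(u(x+tv),u(x)\big)\,\dist\big(u(y+tw),u(y)\big).$$
Let $t\to0$ and use a countable dense set of pairs $v,w$. We find that the distribution $d_xd_yD$ is a bounded measurable tensor field, and that almost everywhere
$$|(d_xd_yD)(v,w)|\le2\sqrt{h_x(v,v)\,h_y(w,w)}\le h_x(v,v)+h_y(w,w)$$
for all $v,w$. These three inequalities give $N(D,h)\ge0$. Now apply Lemma \ref{limit}.
\end{proof}

\section{Harmonic maps for non-negative Ricci tensor}
\begin{lemma}\label{parallel}
If $Ric\ge0$ in Theorem \ref{ineq}, then $h$ is smooth, $\onabla h=0$ and $h(Ric^\sharp\cdot,\cdot)=0$.
\end{lemma}
\begin{proof}
Taking $B=0$ we get $g(Ric,h)=0$ almost everywhere. Both tensors are non-negative, so $h(Ric^\sharp\cdot,\cdot)=0$. The inequality $Q_{sB}(h)\le0$ holds for all $s\in\R$, so the middle term of \eqref{Q} integrates to zero. Since $C_B$ is arbitrary, $\onabla h=0$ in the sense of distributions. This equation expresses the first derivatives of $h$ through $h$, so $h$ is smooth.
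\end{proof}

\begin{thm}\label{flat}
Let $M$ be a compact manifold with an equiaffine statistical structure such that $Ric\ge0$. Let $u:\tM\to\Y$ be an equivariant harmonic map into a Hadamard space. Then $u=\iota\circ\Phi$, where $\Phi:\tM\to\R^r$ is a surjective submersion with $\onabla d\Phi=0$, and $\iota:\R^r\to\Y$ is an isometric embedding. In particular, $\Gamma$ preserves a flat of dimension $r\le n$. If $Ric>0$ at some point, then $u$ is constant.
\end{thm}
\begin{proof}
By Lemma \ref{parallel}, $h$ has constant rank $r$, and $r=0$ if $Ric>0$ at some point. By \eqref{md} and the continuity of $h$, the distance between the images of the ends of a smooth curve is at most the $h$-length of the curve. (For almost all translates of the curve in a chart this is immediate, and one passes to the limit.) So $u$ is constant if $r=0$. Assume that $r\ge1$.

\emph{The local quotient.} Since $\onabla$ is torsion-free and $\onabla h=0$, the distribution $\ker h$ is integrable, and $h$ is invariant under the vector fields tangent to it. Every point thus has a product neighbourhood $U$ with a projection $\phi:U\to U'$ onto a small convex Riemannian ball $(U',h')$, such that $h=\phi^*h'$.

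Let $\beta$ be the second fundamental form of $\phi$ relative to $\onabla$ and the Levi-Civita connection of $h'$. It is symmetric. Since $\onabla h=0$, the expression $h'(\beta(X,Y),d\phi Z)$ is skew-symmetric in $Y,Z$. Hence $\beta=0$, that is, $\phi$ is affine. Therefore
$$\kappa(V,W):=h'\big(R^{h'}(d\phi V,d\phi W)d\phi W,d\phi V\big)=h\big(\overline R(V,W)W,V\big).$$
By \eqref{sharp} and Lemma \ref{parallel},
\begin{equation}\label{kappa}
\sum_i\kappa(V,e_i)=0\qquad\text{for every }V .
\end{equation}

Let $\rho(x,y)$ be the $h'$-distance between $\phi(x)$ and $\phi(y)$, and put
$$w(x,y)=\rho^2(x,y)-\dist^2(u(x),u(y)).$$
Then $w\ge0$ and $w(x,x)=0$. We shall show that $h'$ is flat and $w=0$.

\emph{An estimate for $w$.} The Hessian at $q\in U'$ of the squared distance from $\exp_qZ$ is
$$\xi\mapsto2|\xi|^2-\tfrac23h'\big(R^{h'}(Z,\xi)\xi,Z\big)+O(|Z|^3|\xi|^2).$$
Since $\phi$ is an affine submersion, \eqref{kappa} gives $L_y\rho^2=2\tr_gh_y+O(|x-y|^3)$. Together with \eqref{harm} this yields $L_yw\le C|x-y|^3$. Apply the weak Harnack inequality \cite[Theorem 8.18]{GT} to $w(x,\cdot)$, whose infimum on balls about $x$ is zero. Locally uniformly in $x$, we obtain
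\begin{equation}\label{five}
\int_{|y-x|<s}w(x,y)\,dy\le Cs^{n+5}.
\end{equation}

\emph{Flatness.} Using the exponential map of $\onabla$, put
$$x_\pm=\exp_m(\pm sV),\qquad y_\pm=\exp_m(\pm sW).$$
The map $\phi$ sends these geodesics to geodesics. The expansion of the distance in normal coordinates of $U'$ gives
\begin{align*}
\rho^2(x_-,x_+)+\rho^2(y_-,y_+)&=4s^2\big(h(V,V)+h(W,W)\big),\\
\sum_{\pm,\pm}\rho^2(x_\pm,y_\pm)&=4s^2\big(h(V,V)+h(W,W)\big)-\tfrac43s^4\kappa(V,W)+O(s^5).
\end{align*}
The quadrilateral inequality in $\Y$, together with $w\ge0$, now implies
$$\tfrac43s^4\kappa(V,W)\le w(x_-,x_+)+w(y_-,y_+)+O(s^5).$$
Integrate this over a relatively compact open set of triples $(m,V,W)$. The map $(m,V)\mapsto(x_-,x_+)$ is injective there, with Jacobian comparable to $s^n$, and likewise for $(m,W)\mapsto(y_-,y_+)$. By \eqref{five}, the integral of the right-hand side is $O(s^5)$. Letting $s\to0$, we see that $\kappa$ has non-positive integral over every such set. Hence $\kappa\le0$, and then $\kappa=0$ by \eqref{kappa}. So $h'$ is flat.

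It follows that $L_y\rho^2=2\tr_gh_y$ exactly, so $L_yw\le0$. The strong minimum principle gives $w=0$.

\emph{The global statement.} The local submersions $\phi$ into $\R^r$ differ by Euclidean motions. Since $\tM$ is simply connected, they can be continued to a submersion $\Phi:\tM\to\R^r$ with $\onabla d\Phi=0$, which pulls the Euclidean metric back to $h$.

The metric $g$ is complete, and the non-zero eigenvalues of $h$ are bounded away from zero. Thus curves in $\R^r$ have complete horizontal lifts, and $\Phi$ is a fibre bundle over $\R^r$. Its fibres are connected because $\tM$ is connected and $\R^r$ is contractible. Since $w=0$, we have $u=\iota\circ\Phi$ with $\iota$ locally distance preserving. Local geodesics in a Hadamard space are geodesics, so $\iota$ is an isometric embedding.
\end{proof}

\section{The fundamental group}
In this section $Ric\ge0$. The assumptions are inherited by finite coverings of $M$. The following argument is modelled on the proof of the Tits alternative. We use \cite[Lemma 2.1]{BG}: if $I$ is an infinite subset of a finitely generated integral domain, then the domain embeds in a local field in such a way that $I$ becomes unbounded.

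\begin{lemma}\label{linear}
The image of every finite-dimensional representation of $\Gamma$ over a field is virtually solvable.
\end{lemma}
\begin{proof}
Suppose not, and extend the field to its algebraic closure. After passing to a finite covering, we may assume that the Zariski closure of the image is connected. It is not solvable, so it has a simple quotient. Compose with a non-trivial irreducible representation of this quotient. We get a representation of $\Gamma$ in $SL_N$, $N\ge2$, which has infinite image and is absolutely irreducible on every subgroup of finite index.

Apply the lemma quoted above to the ring generated by the matrix entries. We may then assume that the representation is unbounded in $SL_N(k)$, where $k$ is a local field.

Let $\Y$ be the symmetric space or the Bruhat--Tits building of $SL_N(k)$. It is a proper Hadamard space, and the orbits of $\Gamma$ are unbounded. The stabilizer of a point or of a simplex of the spherical building at infinity preserves a non-trivial flag in $k^N$. So it contains no subgroup of finite index of $\Gamma$.

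By Lemma \ref{exist} 2) and Theorem \ref{flat}, $\Gamma$ preserves a flat in $\Y$. This flat has positive dimension and lies in an apartment (a maximal flat). Its boundary therefore meets a finite, non-empty set of open simplices at infinity, and $\Gamma$ permutes them. A subgroup of finite index stabilizes one of them, which is a contradiction.
\end{proof}

\begin{thm}\label{main}
Let $M$ be a compact manifold with an equiaffine statistical structure such that $Ric\ge0$. The following conditions on $\Gamma=\pi_1(M)$ are equivalent:

{\rm 1)} every isometric action of $\Gamma$ on a Hadamard space has a fixed point;

{\rm 2)} $\Gamma$ has Kazhdan's property (T);

{\rm 3)} $b_1(M')=0$ for every finite covering $M'$ of $M$;

{\rm 4)} every finite-dimensional representation of $\Gamma$ over a field has finite image.

\noindent
They are all satisfied if $Ric>0$ at some point, and also if $\chi(M)\ne0$.
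\end{thm}
\begin{proof}
Condition 1) for Hilbert spaces is equivalent to 2), by the Delorme--Guichardet theorem. Property (T) passes to subgroups of finite index and forces a finite abelianization, so 2) implies 3). For both facts see \cite{BHV}.

An infinite finitely generated virtually solvable group has a subgroup of finite index which maps onto $\mathbf Z$. Hence 3) implies 4), by Lemma \ref{linear}.

Assume that 1) fails. By Lemma \ref{exist} 1) and Theorem \ref{flat}, $\Gamma$ acts on some $\R^r$ without a fixed point. Its image in $\mathrm{Isom}(\R^r)\subset GL_{r+1}(\R)$ is then infinite, so 4) fails.

Finally, assume that 3) fails. By the Hodge and Bochner theorems of \cite{O}, some finite covering carries a non-zero $\onabla$-parallel $1$-form. Its dual vector field $X$ is $\nabla$-parallel. It has no zeros and satisfies $Ric(X,X)=0$. So $\chi(M)=0$, and $Ric$ is nowhere positive definite.
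\end{proof}

\begin{corollary}
Assume that $Ric\ge0$ on $M$ and $Ric>0$ at some point. Then $\Gamma$ is finite if it is linear, if it is amenable, or if it acts metrically properly on a Hadamard space. If $n\le3$, then $M$ is diffeomorphic to a spherical space form.
\end{corollary}
\begin{proof}
The first assertion follows from 4), 2) and 1), respectively. For $n=2$ use $b_1(M)=0$. For $n=3$, the fundamental group of a closed $3$-manifold with property (T) is finite, by \cite{Fw} and Perelman's geometrization theorem. The latter also identifies $M$.
\end{proof}

\section{Differential forms of higher degree}
The Meyer--Gallot theorem of \cite{O} assumes that the structure is trace-free and that the curvature operator of $\mathcal R=\frac12(R+\overline R)$ is non-negative. By Example \ref{whitney}, the first assumption cannot simply be omitted. The missing term is the symmetric tensor
$$A=\tfrac12\big(Ric-\overline{Ric}\big)=\dv^{\hnabla}K-\hnabla\tau .$$
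Let $\epsilon_i$ and $\iota_i$ denote exterior multiplication by $e_i^\flat$ and interior multiplication by $e_i$. In the notation of \cite{O},
$$\delta^{\onabla}=-\sum_i\iota_i\onabla_{e_i},\qquad\Delta^\nabla=d\delta^{\onabla}+\delta^{\onabla}d,\qquad\mathcal W^R=\sum_{i,k}\epsilon_k\iota_iR(e_i,e_k).$$
Let $\onabla^{*\nu}$ be the adjoint of $\onabla$ relative to $g$ and $\nu$. The Bochner--Weitzenb\"ock formula of \cite{O} can be put in the following form, in which no first-order term remains.

\begin{lemma}\label{BW}
On differential forms,
$$\Delta^\nabla=\onabla^{*\nu}\onabla+\mathcal W^{\mathcal R}+\sum_{a,b}A(e_a,e_b)\,\epsilon_a\iota_b .$$
\end{lemma}
\begin{proof}
Write $K_{ijk}=g(K_{e_i}e_j,e_k)$. We have $d=\sum\epsilon_i\onabla_{e_i}$ and $(\onabla_{e_i}g)(e_j,e_k)=2K_{ijk}$, and $K_{e_i}$ acts on forms as $-\sum K_{iab}\epsilon_a\iota_b$. Hence
$$\Delta^\nabla=-\sum_i\big(\onabla^2_{e_i,e_i}+2K_{e_i}\onabla_{e_i}\big)+\mathcal W^{\overline R}.$$
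The $\nabla$-divergence of the vector field dual to $X\mapsto g(\onabla_X\omega,\eta)$ is
$$g(\onabla\omega,\onabla\eta)+\sum_ig\big((\onabla^2_{e_i,e_i}+2K_{e_i}\onabla_{e_i})\omega,\eta\big).$$
Its integral against $\nu$ vanishes, so $\Delta^\nabla=\onabla^{*\nu}\onabla+\mathcal W^{\overline R}$.

Let a semicolon denote $\hnabla$-derivatives. By \eqref{R},
$$\mathcal W^{\overline R}-\mathcal W^{\mathcal R}=\sum(K_{kab;i}-K_{iab;k})\,\epsilon_k\iota_i\epsilon_a\iota_b .$$
Insert $\iota_i\epsilon_a=\delta_{ia}-\epsilon_a\iota_i$. The quartic terms vanish, since $K_{kab;i}$ is symmetric in $k,a$ and $K_{iab;k}$ is symmetric in $i,b$. The quadratic terms give $A$.
\end{proof}

Let $\mu_1\le\mu_2\le\dots$ be the eigenvalues of the curvature operator of $\mathcal R$, and let $\alpha_1\le\dots\le\alpha_n$ be those of $A$. Fix $0<p<n$ and put $q=\min(p,n-p)$. The algebraic estimate of Petersen and Wink \cite{PW} says that, for $p$-forms,
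\begin{equation}\label{PW}
g(\mathcal W^{\mathcal R}\omega,\omega)\ge q(\mu_1+\dots+\mu_{n-q})|\omega|^2 .
\end{equation}

\begin{thm}\label{forms}
Let $M$ be a compact manifold with an equiaffine statistical structure such that
$$q(\mu_1+\dots+\mu_{n-q})+\alpha_1+\dots+\alpha_p\ge0 .$$
Then every $\nabla$-harmonic $p$-form is $\onabla$-parallel, and $b_p(M)\le\binom np$. If the inequality is strict at some point, then $b_p(M)=0$. For trace-free structures the same holds with the $\alpha_i$ omitted.
\end{thm}
\begin{proof}
On $p$-forms, the last term in Lemma \ref{BW} is bounded below by $\alpha_1+\dots+\alpha_p$. Pair the formula with a $\nabla$-harmonic form $\omega$, integrate, and use \eqref{PW}. We find that $\onabla\omega=0$, and that $\omega$ vanishes wherever the inequality is strict. By \cite{O}, the space of $\nabla$-harmonic $p$-forms has dimension $b_p(M)$.

In the trace-free case $\Delta^\nabla=\Delta^{\onabla}$, and we may take $\nu=\nu_g$. Add the formulas of Lemma \ref{BW} for the two conjugate structures. The terms containing $A$ cancel, and the same argument applies.
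\end{proof}

\begin{remark}
In particular, let the structure be trace-free, or equiaffine with $Ric=\overline{Ric}$. Then $M$ is a rational homology sphere as soon as $\mu_1+\dots+\mu_{\lceil n/2\rceil}$ is non-negative on $M$ and positive at some point. An analogue of Theorem \ref{forms} for weighted Riemannian manifolds is given in \cite{PW2}.
\end{remark}

\end{document}
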